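\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\rt}[1]{\mathrm{#1}}

\begin{document}

\title{The number of reduction families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

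\begin{abstract}
The number $N(g)$ of families of reduction types of curves of genus $g$ was known to lie between $g^{g-o(g)}$ and $g^{O(g)}$. We give a generating function for $N(g)$ and prove that $N(g)\sim C\,(g-2)!/A^{g-1}$, with explicit constants $A\approx0.3222$ and $C\approx1.742\cdot10^9$ and a complete asymptotic expansion. Almost every family consists of projective lines and a Poisson number of Kodaira fibres, and occurs in every residue characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper counts the ways in which a curve of large genus can degenerate. Let
\begin{itemize}
\item $O$ be a complete discrete valuation ring, with fraction field $K$ and algebraically closed residue field $\Bbbk$;
\item $\mathcal C/O$ be the minimal regular normal crossings (\textbf{mrnc}) model of a smooth projective curve over $K$ of genus $g\ge2$.
\end{itemize}
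The multiplicities, genera and intersections of the components of $\mathcal C_\Bbbk$ make up a \textbf{reduction type}. Components that have positive genus or at least three nodal branches are called \textbf{principal}, and the others form chains of $\P^1$s. Forgetting the depths of the chains that join principal components gives a \textbf{reduction family}. Following Dokchitser \cite{D}, we treat families as combinatorial objects (\S\ref{sgraphs}) and write $N(g)$ for their number in genus $g$.

\subsection{Historical background}

Elliptic curves have ten families, found by Kodaira and N\'eron. Genus 2 was settled by Namikawa--Ueno \cite{NU}, and Artin--Winters \cite{AW} proved that $N(g)$ is finite. Dokchitser \cite{D} classified the families in every genus. His growth theorem \cite[Thm.~A]{D} gives $N(g)$ for $g\le6$, starting with $N(2)=104$ and $N(3)=1901$, and the bounds
$$
N(g)\ge10^g,\qquad N(g)\ge g^{g-o(g)}.
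$$
He proves the second bound also for shapes, for semistable families, and for semistable families with strict normal crossings (snc). Kong, Liu and Wang \cite{KLW} then obtained the upper bound $g^{O(g)}$, both for $N(g)$ and for topological types of degenerations up to depths. Thus $N(g)=g^{\Theta(g)}$, with the constant in the exponent undetermined.

Our tools come from graph enumeration. Counting unlabelled graphs with cycle indices goes back to Read \cite{Re}, and the Gaussian form used here to Getzler--Kapranov \cite{GK}; see also \cite{WZ}. Borinsky \cite{B1} found all-order asymptotics for one-variable formal Gaussian integrals, and Lemma \ref{saddle} is a case of his method. Borinsky--Vogtmann \cite{BV} and Borinsky \cite{B2} extracted asymptotics of Euler characteristics of graph complexes from cycle index formulae, and we follow the same overall plan. The main work here is to control all principal components and all automorphisms simultaneously (\ref{gevrey}, \ref{admfam}).

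\subsection{Outline}

Throughout, $\tau=1.256431\ldots$ is the positive solution of $e^\tau=1+2\tau$, and
$$
A=\tau^2-\tau=0.322188\ldots
$$

\begin{theoremABC}[Growth]\label{thmA}
There are $c_1,c_2,\ldots\in\Q(\tau)$ such that for every fixed $J\ge1$,
$$
N(g)=C\,\frac{(g-2)!}{A^{g-1}}\Bigl(1+\frac{c_1}{g}+\ldots+\frac{c_{J-1}}{g^{J-1}}+O(g^{-J})\Bigr),
\qquad C=\frac{e^{\lambda}}{2\pi\sqrt{2\tau-1}},
$$
with $\lambda$ as in the first row below and $c_1\approx-58.84$. The other three counts have expansions of the same form, with their own $\lambda$ and $c_i$:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|l|l|}
\hline
\text{\rm Objects of genus }g&\lambda&C\text{\rm\ (rounded)}\\ \hline
\text{\rm reduction families}&11\tau+\frac92\tau^2+\tau^3+\frac16\tau^4&1.742\cdot10^9\\
\text{\rm semistable families}&3\tau+\tau^2&27.2\\
\text{\rm shapes}&\tau+\frac32\tau^2+\frac12\tau^3+\frac18\tau^4&17.86\\
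\text{\rm semistable snc families}&\tau+\tau^2&2.204\\ \hline
\end{array}
$$
\end{theoremABC}

In particular $N(g)\asymp g^{g-3/2}(eA)^{-g}$, where $1/(eA)\approx1.1418$. The proportion of semistable families tends to a positive limit, about $1.56\cdot10^{-8}$. A single shape can contain $0.512\cdot10^g$ families \cite[Thm.~F]{D}, but the average number per shape converges. Semistable families are the same as stable graphs, so the second row counts the strata of $\overline{\mathcal M}_g$. We do not make the constants in the error terms explicit.

\subsubsection{An exact formula {\rm(\S\ref{sgf})}}

Define polynomials $h_d$ by $\sum_dh_d(p_1,p_2,\ldots)z^d=\exp\sum_jp_jz^j/j$. Let $p_{w,j}$ ($w,j\ge1$) be independent normal variables, where $p_{w,j}$ has variance $j$ and its mean is the number of even entries in $(w,j)$. Write $\langle\cdot\rangle$ for the expectation, applied to each coefficient of a power series in $t$.

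\begin{theoremABC}[Generating function]\label{thmB}
We have
$$
\prod_{g\ge2}(1-t^{2g-2})^{-N(g)}=
\Bigl\langle\exp\sum_T\sum_{k\ge1}\frac{t^{kb(T)}}{k}\prod_{l\in\Z/m\Z}h_{d_l}(p_{w(l),k},\,p_{w(l),2k},\ldots)\Bigr\rangle .
$$
Here $T=(m,g_T,\cO,\cL)$ runs over the vertex types of Definition \ref{defvertex}, $b(T)$ is the size of $T$, $d_l$ is the number of copies of $l$ in $\cL$, and $w(l)=\gcd(l,m)$.
\end{theoremABC}

This determines every $N(g)$ without listing any graphs.

\subsubsection{Typical families {\rm(\S\ref{stypical})}}

Take as \textbf{pieces} some copies of $\P^1$ and some Kodaira fibres of the nine families in the table below. Join their multiplicity one components by reduced chains of $\P^1$s to form a connected fibre. Each piece $\P^1$ must be used at least three times, and each multiplicity one component of an additive fibre at most once. We call the resulting families \textbf{basic}.

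\begin{theoremABC}[Typical families]\label{thmC}
Choose a family of genus $g$ uniformly at random. It is basic with probability $1-O(1/g)$. As $g\to\infty$, the numbers of its Kodaira pieces converge in distribution to independent Poisson variables with the following means, where $v=\tau+\tau^2/2$:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|}
\hline
\rt I_0&\rt{II},\ \rt{II}^*&\rt{III},\ \rt{III}^*&\rt{IV},\ \rt{IV}^*&\rt I_0^*&\rt I_n^*\ (n\ge1)\\ \hline
2\tau&\tau&v&v+\frac{\tau^3}6&v+\frac{\tau^3}6+\frac{\tau^4}{24}&v+\frac{v^2}2\\ \hline
\end{array}
$$
The abelian and unipotent ranks converge to independent Poisson variables with means $2\tau\approx2.513$ and $8\tau+\frac72\tau^2+\tau^3+\frac16\tau^4\approx17.975$.
\end{theoremABC}

\subsubsection{Curves and degenerations {\rm(\S\ref{scurves})}}

Not every combinatorial family comes from a geometrically connected curve over a given field; see \cite[\S3]{D}. This does not affect the leading term, and neither does passing to the finer topological classification (Definition \ref{deftop}).

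\begin{theoremABC}[Realisation]\label{thmD}
\leavevmode
\begin{enumerate}
\item For every $K$ as above, of any residue characteristic, every basic family comes from a geometrically connected curve over $K$. Hence $N(g)(1+O(1/g))$ families of genus $g$ come from such curves, uniformly in $K$.
\item The number $N_{\rm top}(g)$ of topological families of degenerations of Riemann surfaces of genus $g$ is $N(g)(1+O(1/g))$.
\end{enumerate}
\end{theoremABC}

\subsection{Notation}

Graphs may have loops and multiple edges, and are counted up to isomorphism. We put $h_d=0$ for $d<0$, $(-1)!!=1$, and
$$
f(x)=e^x-1-x-\frac{x^2}2,\qquad e_j(x)=\sum_{i=0}^j\frac{x^i}{i!},\qquad\theta=2\tau-1,\qquad M_n=\frac{(n-1)!}{A^n}.
$$
The letter $L$ denotes a constant that may change from one statement to the next.

\section{Families as graphs}\label{sgraphs}

\begin{definition}[Vertex type]\label{defvertex}
Let $m\ge1$ and $g_T\ge0$ be integers. Let $\cO$ be a finite multiset in $(\Z/m\Z)\setminus\{0\}$ and $\cL$ a finite multiset in $\Z/m\Z$, such that the elements of $\cO\cup\cL$ have sum zero. The tuple $T=(m,g_T,\cO,\cL)$ is a \textbf{vertex type} if its \textbf{size}
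$$
b=b(T)=m\bigl(2g_T-2+|\cO|+|\cL|\bigr)-\sum_{o\in\cO}\gcd(o,m)
$$
is positive. The \textbf{weight} of $l\in\cL$ is $w(l)=\gcd(l,m)\in\{1,\ldots,m\}$.

Put $c=\gcd(m,\cO,\cL)$. Dividing $m$ and the non-zero elements of $\cO\cup\cL$ by $c$ gives the \textbf{core} $\Psi=\bar m^{o_1,\ldots,o_r}$ of $T$. We set $\chi(\Psi)=\bar m(2-r)+\sum_i\gcd(o_i,\bar m)$.
\end{definition}

Vertex types are the invariants of principal components with $\chi=-b<0$ in \cite{D}. The multisets $\cO$ and $\cL$ list the first multiplicities of the outer and inner chains. We use the following part of the classification.

\begin{theorem}[{\cite[Thms.~C, D, E and \S7]{D}}]\label{class}
\leavevmode
\begin{enumerate}
\item A reduction family of genus $g\ge2$ amounts to a finite collection of principal components, together with a partition of the disjoint union of their multisets $\cL$ into pairs of equal weight that connects the collection. Each component is a vertex type or a \textbf{D-tail} $(2n,0,\{n,n\},\{0\})$, which has size $0$. The sizes add up to $2g-2$.
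\item A vertex type has $m\le6b$, $g_T\le1+b/2$, $|\cO|\le b+4$ and $|\cL|\le b+2$.
\item A core has $\chi(\Psi)\in\{2,0,-2,\ldots\}$. The value $2$ occurs exactly for $1^\emptyset$ and for $\bar m^{u,-u}$ with $u$ a unit. The value $0$ occurs exactly for
\begin{gather*}
\rt I_0^*=2^{1,1,1,1},\quad\rt{IV}=3^{1,1,1},\quad\rt{IV}^*=3^{2,2,2},\quad\rt{III}=4^{1,1,2},\\
\rt{III}^*=4^{3,3,2},\quad\rt{II}=6^{1,2,3},\quad\rt{II}^*=6^{5,4,3}.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{lemma}\label{vertices}
Let $T$ be a vertex type, and $q=g_T\bar m+1-\chi(\Psi)/2\in\Z_{\ge0}$. Then
$$
|\cL|\le2+\frac bm,\qquad b=c(2q-2)+\sum_{l\in\cL}w(l).
$$
There are at most $L^b$ vertex types of size $b$.
\end{lemma}

\begin{proof}
The first claim holds because $\gcd(o,m)\le m$. For the second, note that
$$
c\,\chi(\Psi)=m(2-|\cO|-|\cL|)+\sum_{l\in\cO\cup\cL}\gcd(l,m),
$$
since a zero element contributes $-m+m$ to the right-hand side. The last claim follows from \ref{class}(2), as $\Z/m\Z$ has $\binom{m+s}s\le2^{m+s}$ multisets with at most $s$ elements.
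\end{proof}

\begin{definition}[Basic types]\label{defbasic}
In each of the seven cores $X$ with $\chi(X)=0$, all the units are equal. Let $u_X$ be their number, so $u_X=4,3,3,2,2,1,1$ in the order above. For $1\le d\le u_X$, let $X_d$ be the vertex type with $c=1$, $g_T=0$ and core $X$, whose $\cL$ consists of $d$ units. Put
$$
\rt D_1=(2,0,\{1\},\{1,0\}),\qquad\rt D_2=(2,0,\emptyset,\{1,1,0\}).
$$
The \textbf{basic types} are the $X_d$, $\rt D_1$, $\rt D_2$, and the types with $m=1$ and $g_T\le1$.
\end{definition}

The following language covers all four counts in Theorem \ref{thmA}.

\begin{definition}[System]\label{defsystem}
A \textbf{system} is a set $\cT$ of types together with a number $\delta\in[0,1]$. Each type $T$ has a size $b(T)\in\Z_{\ge1}$, a \textbf{mass} $\omega(T)\ge0$, and a finite set of \textbf{ports}. Each port has a weight $w\ge1$ and a degree $d\ge1$. We require that $b(T)\equiv\sum_{\rm ports}wd\bmod2$, and that there are finitely many types of each size.

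A \textbf{$\cT$-graph} has finitely many vertices, each with a type. Its edges join ports of equal weight, and it may have \textbf{tails} at ports of even weight. A port of degree $d$ carries exactly $d$ edge ends and tails. Isomorphisms preserve types and match corresponding ports. The size of a graph is the sum of the sizes of its vertices, and is always even. Its mass is $\delta^{\#\text{tails}}\prod\omega(T)$, the product taken over the vertices.

In a \textbf{plain system} the ports of each type have distinct weights, $\delta=0$, and graphs are not allowed to have loops or tails.

Write $Z_n$ for the total mass of all graphs of size $2n$, and $G_n$ for that of the connected ones.
\end{definition}

\begin{example}[Families]\label{exfam}
Let $\cT$ be the set of vertex types. The ports of $T$ are the distinct elements $l\in\cL$, with weight $w(l)$ and degree $d_l$. The parity condition holds by \ref{vertices}. There is one D-tail of each even weight, and two D-tails are never joined in genus $\ge2$. So by \ref{class}(1), the connected $\cT$-graphs of size $2n$ are the families of genus $n+1$. With all masses and $\delta$ equal to 1, we get $G_n=N(n+1)$. Giving mass 0 to the types with $m>1$ leaves the \textbf{semistable} families.
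\end{example}

\begin{example}[Shapes]\label{exshape}
A principal type \cite[\S10]{D} is a vertex type in which some elements of $\cL$ are paired into loops and some carry D-tails. The remaining elements are its edges, and its \textbf{shape} is $(b;w_1,\ldots,w_\ell)$, the size and the multiset of edge weights. The shape of a family is the loopless graph that records only these data.

Let $\cS$ be the plain system of all shapes of principal types, with mass 1 and one port for each distinct weight. Principal types can be chosen independently at the vertices, so shapes of families are exactly the connected $\cS$-graphs.

Let $\cS_1\subset\cS$ consist of the shapes with all $w_i=1$. By \ref{vertices} these have $\ell\le b+2$ and $\ell\equiv b\bmod2$. Conversely, each such pair $(b,\ell)$ comes from a unique loopless principal type with $m=1$. So the connected $\cS_1$-graphs are the \textbf{semistable snc} families, that is, the semistable families without loops.
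\end{example}

\section{The generating function}\label{sgf}

From now on, the independent normal variables $p_{w,j}$ have variance $j$ and mean
$$
\mu_{w,j}=\mathbf 1_{2\mid j}+\delta^j\,\mathbf 1_{2\mid w}.
$$
For $\delta=1$ these are the variables of the introduction. The \textbf{potential} of a system is
\begin{equation}\label{potential}
W=\sum_{T}\sum_{k\ge1}\frac{\omega(T)^kt^{kb(T)}}k\prod_{\text{ports of }T}h_d(p_{w,k},p_{w,2k},\ldots).
\end{equation}
For a plain system, each $h_d$ is replaced by $h_d-h_{d-2}$.

\begin{theorem}\label{gf}
For every system, $\sum_{n\ge0}Z_nt^{2n}=\langle e^W\rangle$.
\end{theorem}

\begin{proof}
Fix the number $n_T$ of vertices of each type, and label the vertices. The group $\Sigma=\prod_TS_{n_T}$ acts on the labelled graphs, and we count its orbits by Burnside's lemma. The factor $\prod_T(\omega(T)t^{b(T)})^{n_T}$ is constant and is omitted until Step 4.

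\emph{Step 1: slots.} Give each port of degree $d$ a set of $d$ numbered slots. Let $H$ be the group of permutations of the slots that preserve every port. Let $Y$ be the set of weight-preserving involutions of the slots that fix no slot of odd weight. Give an involution the mass $\delta^{\#\text{fixed slots}}$. Labelled graphs, with loops and tails allowed, are the $H$-orbits on $Y$.

For a permutation $\rho$ of the slots, write $\operatorname{fix}(\rho)$ for the mass of the elements of $Y$ that commute with it. Let $\sigma\in\Sigma$ and $y\in Y$. The number of $\eta\in H$ such that $\sigma\eta$ commutes with $y$ is $|H|/|Hy|$ if the orbit $Hy$ is $\sigma$-invariant, and 0 otherwise. So the $\sigma$-invariant labelled graphs have total mass $|H|^{-1}\sum_\eta\operatorname{fix}(\sigma\eta)$.

\emph{Step 2: cycles.} An involution commuting with $\rho$ permutes the cycles of $\rho$. It can swap two cycles of the same weight $w$ and length $j$ in $j$ ways. It can preserve such a cycle by a half-turn if $j$ is even, or by the identity, with mass $\delta^j$, if $w$ is even. These numbers are the covariances and means of the $p_{w,j}$. By Wick's formula,
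$$
\operatorname{fix}(\rho)=\Bigl\langle\prod_{\text{cycles of }\rho}p_{w,j}\Bigr\rangle .
$$
Suppose $\sigma$ permutes $k$ ports of degree $d$ cyclically. For uniformly random $\eta$, the permutation $(\sigma\eta)^k$ is uniform on the slots of one of these ports, independently for different orbits of ports. Its $j$-cycles give $kj$-cycles of $\sigma\eta$. As $h_d$ is the cycle index of $S_d$, the $\sigma$-invariant graphs have total mass
\begin{equation}\label{fixed}
\Bigl\langle\prod_{\sigma\text{-orbits of ports}}h_d(p_{w,k},p_{w,2k},\ldots)\Bigr\rangle .
\end{equation}

\emph{Step 3: plain systems.} Here every loop begins and ends at the same port. In a $\sigma$-invariant graph, the ports with a loop form a union of orbits. Invariant graphs with a loop at every port of some prescribed orbits correspond bijectively, by deleting one loop at each, to invariant graphs with those degrees lowered by 2. So inclusion--exclusion replaces $h_d$ by $h_d-h_{d-2}$ in \eqref{fixed}.

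\emph{Step 4: summation.} Average over $\sigma$ and sum over the $n_T$. The identity $\sum_nh_n(s_1,s_2,\ldots)=\exp\sum_ks_k/k$, applied to each type, gives $\langle e^W\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply \ref{gf} to Example \ref{exfam}. A graph is a multiset of connected graphs, so $\sum_nZ_nt^{2n}=\prod_g(1-t^{2g-2})^{-N(g)}$.
\end{proof}

\section{Asymptotics of Gaussian averages}\label{sasym}

The variable $p_{1,1}$ is standard normal, and it alone is responsible for the factorial growth. We put $x=tp_{1,1}$, and write $y$ for the collection of all the other $p_{w,j}$. For a power series $F$ in $x$ and $y$, define $\|F\|$ by replacing each coefficient by its absolute value and substituting $x=\tau$, $p_{w,j}=2^j$.

\subsection{One variable}

Put
$$
S(x)=\frac{x^2}2-f(x)=1+x+x^2-e^x,\qquad u(x)=\frac{2f(x)}{x^2}=\sum_{i\ge1}\frac{2x^i}{(i+2)!}.
$$
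Then $S(\tau)=A$, $S'(\tau)=0$, $S''(\tau)=-\theta$ and $1-u(\tau)=2A/\tau^2>0$.

\begin{lemma}\label{saddle}
Let $\phi(x)$ be a power series.
\begin{enumerate}
\item We have $\bigl\langle e^{f(tp_{1,1})/t^2}\phi(tp_{1,1})\bigr\rangle=\sum_{n\ge0}I_n(\phi)t^{2n}$, where
$$
I_n(\phi)=(2n-1)!!\,[x^{2n}]\,\phi(x)(1-u(x))^{-n-1/2}.
$$
\item $|I_n(\phi)|\le2\,n!\,A^{-n}\|\phi\|$ for all $n\ge0$.
\item If $\phi$ is entire, then for fixed $J$,
$$
I_n(\phi)=\frac1{2\pi\sqrt\theta}\sum_{r<J}(\cD_r\phi)\,M_{n-r}+O(M_{n-J}),
$$
where
$$
\cD_r\phi=\frac{(2r-1)!!}{(-\theta)^r}\,[\xi^{2r}]\,\phi(\tau+\xi)\Bigl(\frac{2A-2S(\tau+\xi)}{\theta\xi^2}\Bigr)^{-r-1/2}.
$$
In particular $\cD_0\phi=\phi(\tau)$, and $\cD_r\phi$ is a $\Q(\tau)$-linear combination of derivatives of $\phi$ at $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Odd moments vanish, and the coefficient of $t^{2n}$ is
$$
\sum_{s\ge0}\frac{(2n+2s-1)!!}{s!}\,[x^{2n+2s}]\,\phi f^s
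=(2n-1)!!\,[x^{2n}]\,\phi\sum_{s\ge0}\binom{n+s-\frac12}{s}u^s .
$$

(2) The series $(1-u)^{-n-1/2}$ has non-negative coefficients. Hence
$$
|I_n(\phi)|\le2^nn!\,\tau^{-2n}\|\phi\|\,(2A/\tau^2)^{-n-1/2},
$$
and $\tau/\sqrt{2A}<2$.

(3) By Cauchy's formula,
$$
I_n(\phi)=\frac{(2n-1)!!}{2\pi i}\oint_{|x|=\tau}\phi(x)\bigl(x\sqrt{1-u(x)}\bigr)^{-2n-1}dx .
$$
On this circle $|u(x)|<u(\tau)$ unless $x=\tau$, so $|S(x)|>A$ away from $\tau$. Near $\tau$, use the coordinate $\sigma=(x-\tau)+\ldots$ defined by $S=A-\theta\sigma^2/2$, and write $\phi\,dx=\sum_j\psi_j\sigma^jd\sigma$. The circle is tangent to the imaginary $\sigma$-axis. So we can deform a short arc onto a segment $\sigma=is/\sqrt\theta$, $|s|\le\varepsilon$, keeping $|S|>A$ on the rest of the contour. That rest contributes an amount exponentially smaller than $M_n$.

On the segment, the integrand is $\phi\,dx$ times $(2A+s^2)^{-n-1/2}$. Expand $\phi\,dx$ up to an error $O(s^{2J})\,ds$. Odd powers of $s$ cancel. The even ones may be integrated over $\R$, with another exponentially small error, using the beta integral
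$$
(2n-1)!!\int_\R s^{2r}(2A+s^2)^{-n-1/2}ds=(2r-1)!!\,M_{n-r}.
$$
This gives the expansion with $\cD_r\phi=(2r-1)!!(-\theta)^{-r}\psi_{2r}$. Computing $\psi_{2r}$ as the residue of $\sigma^{-2r-1}\phi\,dx$ gives the stated formula. Finally, all derivatives of $S$ at $\tau$ lie in $\Q(\tau)$, because $e^\tau=1+2\tau$.
\end{proof}

\subsection{The remaining variables}

\begin{definition}[Admissible]\label{defadm}
A system is \textbf{admissible} if the substitution $p_{1,1}=x/t$ turns its potential into
$$
W=t^{-2}f(x)+\sum_{a\ge0}t^aR_a(x,y),\qquad R_a\in\R[x,e^x,y],
$$
where
\begin{enumerate}
\item[(a)] $\deg_yR_0\le1$, and $\deg_yR_a\le2+a/2$ for all $a$;
\item[(b)] $\|R_a\|\le L^{a+1}$ for all $a$.
\end{enumerate}
In that case we average over $y$ only, and define $B_a(x)$ by
$$
\Bigl\langle\exp\sum_{a\ge0}t^aR_a\Bigr\rangle_y=\sum_{a\ge0}B_a(x)t^a .
$$
This makes sense formally, as $W$ has no term of degree 0 in $t$, and so $R_0$ vanishes at $x=0$.
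\end{definition}

\begin{lemma}\label{gevrey}
For an admissible system,
\begin{enumerate}
\item $\log B_0$ and all the quotients $B_a/B_0$ lie in $\R[x,e^x]$. They lie in $\Q[x,e^x]$ if $\delta\in\Q$ and all $R_a\in\Q[x,e^x,y]$.
\item There is a constant $L'$ with $\|B_{2r}\|\le (L')^{r+1}\sqrt{r!}$ for all $r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $R_0$ is affine in $y$. For a polynomial $P$ we have
\begin{equation}\label{shift}
\bigl\langle e^{\rho p_{w,j}}P(p_{w,j})\bigr\rangle=e^{\mu_{w,j}\rho+j\rho^2/2}\,\bigl\langle P(p_{w,j}+j\rho)\bigr\rangle .
\end{equation}
Apply this to each variable that occurs in $R_0$.

(2) Let $Y=1+|\zeta|$ with $\zeta$ standard normal. As $0\le\mu_{w,j}\le2$, each $|p_{w,j}|$ is at most $2^j$ times a copy of $Y$. H\"older's inequality gives
$$
|\langle p_{w_1,j_1}\cdots p_{w_s,j_s}\rangle|\le2^{j_1+\ldots+j_s}\,\E\,Y^s .
$$
Expand the exponential, and use (a), (b) and $Y\ge1$. We find
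\begin{align*}
\|B_{2r}\|&\le\E\,[t^{2r}]\exp\Bigl(LY+\sum_{a\ge1}L^{a+1}Y^{2+a/2}t^a\Bigr)\\
&=\E\;Y^re^{LY}\,[t^{2r}]\exp\Bigl(Y^2\sum_{a\ge1}L^{a+1}t^a\Bigr).
\end{align*}
Choose $t_0>0$ with $\sum_{a\ge1}L^{a+1}t_0^a\le1/8$. The last coefficient is then at most $t_0^{-2r}e^{Y^2/8}$. Also $Y^r\le2^r\sqrt{r!}\,e^{Y^2/8}$, since $(Y^2/4)^r/r!\le e^{Y^2/4}$. Therefore
$$
\|B_{2r}\|\le(2/t_0^2)^r\sqrt{r!}\;\E\,e^{LY+Y^2/4},
$$
and this expectation is finite.
\end{proof}

The bound $\sqrt{r!}$ is small compared with the growth of $M_n$. This is what lets us truncate.

\begin{theorem}\label{master}
For an admissible system there are constants $\gamma_0=1,\gamma_1,\gamma_2,\ldots$ such that for every fixed $J\ge1$,
$$
G_n=\frac{B_0(\tau)}{2\pi\sqrt\theta}\sum_{r<J}\gamma_rM_{n-r}+O(M_{n-J}).
$$
They lie in $\Q(\tau)$ if $\delta$ and the masses are rational and all $R_a\in\Q[x,e^x,y]$. Moreover,
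\begin{equation}\label{gammaone}
\gamma_1=\frac{\cD_1B_0+B_2(\tau)}{B_0(\tau)}-Z_1 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: all graphs.} Average first over $y$ and then over $p_{1,1}$. By \ref{gf} and \ref{saddle}(1),
\begin{equation}\label{exact}
Z_n=\sum_{r=0}^nI_{n-r}(B_{2r}).
\end{equation}
For $r>J$ we have $(n-r)!\le(n-J-1)!/(r-J-1)!$. By \ref{saddle}(2) and \ref{gevrey}(2), these terms add up in absolute value to at most
$$
2L'\,\frac{(n-J-1)!}{A^n}\sum_{r>J}\frac{(AL')^r\sqrt{r!}}{(r-J-1)!}=O(M_{n-J}).
$$
The $B_{2r}$ are entire by \ref{gevrey}(1), so \ref{saddle}(3) applies to the terms with $r\le J$. Hence
\begin{equation}\label{allgraphs}
Z_n=\frac1{2\pi\sqrt\theta}\sum_{r+s<J}(\cD_sB_{2r})\,M_{n-r-s}+O(M_{n-J}).
\end{equation}
In the rational case, $\cD_sB_{2r}\in B_0(\tau)\Q(\tau)$ by \ref{gevrey}(1).

\emph{Step 2: connected graphs.} This step is standard, cf.\ \cite{Be}. Let $n\ge3J$. The graphs of size $2n$ with a component of size greater than $2(n-J)$ have total mass $\sum_{r<J}Z_rG_{n-r}$.

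Any other graph is a disjoint union of graphs of sizes $2r$ and $2(n-r)$ with $J\le r\le n-J$. Indeed, take one component of size $\ge2J$ if there is one, and otherwise collect components until their size first reaches $2J$. By \eqref{allgraphs}, these graphs have total mass
$$
O\Bigl(\sum_{r=J}^{n-J}M_rM_{n-r}\Bigr)=O(M_{n-J}),
$$
because $(r-1)!\,(n-r-1)!\le J!\,(n-J-2)!$ for $J<r<n-J$. Thus
$$
G_n=Z_n-\sum_{1\le r<J}Z_rG_{n-r}+O(M_{n-J}).
$$
The theorem follows from \eqref{allgraphs} by induction on $J$. The case $J=2$ gives \eqref{gammaone}.
\end{proof}

\section{Counts}\label{scounts}

It remains to check admissibility and to find $R_0$.

\begin{proposition}\label{admfam}
Consider the system of vertex types, with any $\delta\in[0,1]$ and with masses $\omega(T)\le L^{b(T)}$. Suppose that for $m=1$ the mass is a number $\omega_{g_T}\in[0,1]$ depending only on $g_T$, and that $\omega_0=1$. Then the system is admissible, and
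$$
R_0=(e^x-1)\Bigl(\frac{p_{1,2}}2+\omega_1\Bigr)+\sum_X\sum_{d=1}^{u_X}\omega(X_d)\frac{x^d}{d!}
+\Bigl(\omega(\rt D_1)\,x+\omega(\rt D_2)\frac{x^2}2\Bigr)p_{2,1}.
$$
If the masses are rational, then all $R_a\in\Q[x,e^x,y]$.
\end{proposition}

\begin{proof}
We split the terms $(T,k)$ of \eqref{potential} according to the value of $km$.

\emph{Step 1: $k=m=1$.} Put
$$
H=\sum_{d\ge0}t^dh_d(p_{1,1},p_{1,2},\ldots)=\exp\Bigl(x+\sum_{j\ge2}\frac{t^jp_{1,j}}j\Bigr).
$$
A type with $m=1$ has size $2g_T-2+|\cL|>0$. So these terms add up to
\begin{equation}\label{Wone}
t^{-2}\Bigl(H-1-x-\frac{x^2}2-\frac{t^2p_{1,2}}2\Bigr)+\omega_1(H-1)+\sum_{i\ge2}\omega_it^{2i-2}H .
\end{equation}
The coefficients of $t^{-2}$, $t^{-1}$ and $t^0$ are $f(x)$, $0$ and $(e^x-1)(p_{1,2}/2+\omega_1)$. The coefficient of $t^s$ in $H$ is $e^x$ times a polynomial in $y$ of degree at most $s/2$, and its norm is at most $2^se^\tau$. So \eqref{Wone} satisfies (a) and (b).

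\emph{Step 2: $km\ge2$.} Write $\ell=|\cL|$. By \ref{vertices},
\begin{equation}\label{key}
\ell\le2+b/m\le2+kb/2 .
\end{equation}
Take a monomial in the term $(T,k)$, with $i$ factors $p_{1,1}$ and $s$ other factors. Then $i+s\le\ell$, and the monomial contributes to $t^a$ with $a=kb-i$. From \eqref{key},
$$
s\le2+\frac{kb}2-i\le2+\frac a2,\qquad kb=a+i\le a+2+\frac{kb}2 .
$$
The first inequality is the degree bound in (a). The second says that $kb\le2a+4$. By \ref{vertices}, the number of pairs $(T,k)$ that contribute to $R_a$ is therefore at most exponential in $a$.

The coefficients of $h_d$ are non-negative with sum 1, and $\tau<2$. So each pair contributes a polynomial of norm at most $\omega(T)^k2^{k\ell}\le(8L)^{kb}$, where we used $\ell\le b+2\le3b$. This proves (b).

\emph{Step 3: terms with $km\ge2$ and $a\le0$.} These have $i\ge1$. So $k=1$, $m\ge2$, and $T$ has a port of weight 1, which forces $c=1$. By \ref{vertices},
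\begin{equation}\label{aformula}
a=2q-2+\sum wj,
\end{equation}
where the sum is over the factors $p_{w,j}\ne p_{1,1}$ of the monomial.

Suppose $q=0$. Then $g_T=0$ and the core is $m^{u,-u}$. As $b>0$, the multiset $\cL$ contains a zero, which has weight $m$, and so $a\ge m-2$. Thus $a\le0$ only if $m=2$, there is exactly one zero, and the monomial is $p_{1,1}^{\ell-1}p_{2,1}$. Then $a=0$ and $T$ is $\rt D_1$ or $\rt D_2$.

Suppose $q\ge1$. Then $a\le0$ forces $q=1$ and the monomial $p_{1,1}^\ell$, and again $a=0$. As $m\ge2$, the equality $q=1$ means that $g_T=0$ and $\chi(\Psi)=0$. So $T=X_\ell$ for one of the seven cores $X$.

There are thus no further negative powers of $t$, and $R_0$ is as stated.
\end{proof}

\begin{proposition}\label{admshape}
The plain systems $\cS_1$ and $\cS$ are admissible, with all $R_a\in\Q[x,e^x,y]$. Respectively, they have
$$
R_0=(e^x-1)\frac{p_{1,2}}2,\qquad R_0=(e^x-1)\frac{p_{1,2}}2+\Bigl(x+\frac{x^2}2\Bigr)p_{2,1}.
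$$
\end{proposition}

\begin{proof}
The terms with $k=1$ and $T\in\cS_1$ telescope:
$$
\sum_{b\ge1}t^b\sum_{\substack{\ell\le b+2\\ \ell\equiv b\bmod2}}(h_\ell-h_{\ell-2})=\sum_{b\ge1}t^bh_{b+2}.
$$
This is \eqref{Wone} with $\omega_i=0$ for all $i\ge1$.

In any other term, either $k\ge2$, or the shape comes from a vertex type with $m\ge2$. In both cases its number $\ell$ of edges satisfies \eqref{key}. A vertex type of size $b$ gives at most $2^{b+2}$ shapes, and the absolute values of the coefficients of $\prod(h_d-h_{d-2})$ have sum at most $2^\ell$. So the estimates of Step 2 above apply.

Consider one of these other terms with $a\le0$. As before, $k=1$ and there is an edge of weight 1, so $c=1$. Since $T\notin\cS_1$, there is also an edge of weight at least 2. The exponent of $p_{1,1}$ is at most the number of edges of weight 1. So \ref{vertices} gives $a\ge2q-2+\sum w(l)$, summed over all the elements of $\cL$ other than those edges. It follows that $a=0$ and $q=0$, and that this sum consists of a single edge of weight 2. The shape is then that of $\rt D_1$ or $\rt D_2$, and these two contribute $(x+x^2/2)p_{2,1}$.
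\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply \ref{master} with $n=g-1$ to the four systems in \ref{exfam} and \ref{exshape}. The quotients $M_{n-r}/M_n$ are rational functions of $g$ over $\Q(\tau)$, of order $g^{-r}$. This gives the expansions, with $\lambda=\log B_0(\tau)$ and $c_1=A\gamma_1$.

To find $\lambda$, use \eqref{shift} and $e^\tau-1=2\tau$, and recall that $v=\tau+\tau^2/2$. The terms of $R_0$ contribute as follows:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|l|}
\hline
\text{Term of }R_0&\text{Contribution to }\lambda&\text{Occurs for}\\ \hline
(e^x-1)p_{1,2}/2&\tau+\tau^2&\text{all four counts}\\
e^x-1&2\tau&\text{families, semistable families}\\
\sum_X(e_{u_X}(x)-1)&7\tau+\frac52\tau^2+\frac12\tau^3+\frac1{24}\tau^4&\text{families}\\
(x+x^2/2)p_{2,1},\ \delta=1&v+v^2/2&\text{families}\\
(x+x^2/2)p_{2,1},\ \delta=0&v^2/2&\text{shapes}\\ \hline
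\end{array}
$$
Adding up gives the four values of $\lambda$. The value of $c_1$ is computed in \S\ref{ssecond}.
\end{proof}

\section{Typical families}\label{stypical}

A family is basic exactly when all its vertices have basic types. Indeed, $X_d$ is the fibre $X$ with $d$ of its multiplicity one components in use. A vertex $\rt D_i$ has one port of weight 2, of degree 1. In a graph of basic types, this port leads either to another $\rt D_j$ or to a tail, and the pair forms a piece $\rt I_n^*$.

\begin{proof}[Proof of Theorem \ref{thmC}]
Take nine variables $z_0$, $z_X$, $z_*$ in $[0,1]$. Give mass 0 to the non-basic types, and put
$$
\omega_0=1,\qquad\omega_1=z_0,\qquad\omega(X_d)=z_X,\qquad\omega(\rt D_1)=\omega(\rt D_2)=\delta=\sqrt{z_*}.
$$
The mass of a basic family is then the product of the variables attached to its Kodaira pieces. By \ref{admfam} and \eqref{shift},
$$
\log B_0(\tau)=\tau+\tau^2+2\tau z_0+\sum_Xz_X\bigl(e_{u_X}(\tau)-1\bigr)+z_*\Bigl(v+\frac{v^2}2\Bigr).
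$$
When all the variables are 1, this equals the constant $\lambda$ for all families. By \ref{master} with $J=1$, there are $N(g)(1+O(1/g))$ basic families.

In general, \ref{master} shows that the joint probability generating function of the numbers of pieces tends to $e^{-\lambda}B_0(\tau)$ at every point of $[0,1]^9$. This is the generating function of the stated Poisson variables, so convergence in distribution follows.

The abelian rank is the sum of the geometric genera, which for a basic family is the number of pieces $\rt I_0$. The toric rank $b_1$ is the first Betti number of the graph, so
$$
\sum_{\text{vertices}}(|\cL|-2)=2b_1-2+\#\text{tails}.
$$
The difference $b-(|\cL|-2)$ is 0 for $\P^1$, is 2 for $\rt I_0$ and $X_d$, and is 1 for $\rt D_i$. Since $\sum b=2g-2$, the number of Kodaira pieces is $g-b_1$. Hence the unipotent rank, which is $g$ minus the other two ranks, is the number of additive pieces. Its limiting mean is the sum of the eight corresponding means.
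\end{proof}

\section{Curves and degenerations}\label{scurves}

\subsection{Curves over a given field}

\begin{proof}[Proof of Theorem \ref{thmD}(1)]
We use the standard method of smoothing nodes. Let $F$ be a basic family, and $\pi$ a uniformiser of $O$. Tate's algorithm \cite{Ta} shows that each of the nine Kodaira families occurs over $K$. For each piece of $F$, take $\P^1_O$ or the mrnc model of an elliptic curve of the required type. Let $\mathcal X$ be the disjoint union of these models.

For each edge of weight 1, choose two smooth points of $\mathcal X_\Bbbk$ on the components that it joins, and identify them. All the chosen points are to be distinct. We get a connected projective curve $Y$ over $\Bbbk$ with some new nodes.

Let $U\subset Y$ be the complement of the new nodes, and $V$ an affine neighbourhood of them that is otherwise smooth. As $U$ is open in $\mathcal X_\Bbbk$, it has a flat formal lift to $O$ coming from $\mathcal X$. The nodes of an affine nodal curve can be deformed independently \cite[\S1]{DM}. So $V$ has a flat formal lift with completed local ring $O[[x_1,x_2]]/(x_1x_2-\pi)$ at every node. The two lifts are isomorphic over the smooth affine curve $U\cap V$, and we glue them.

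Since $H^2(Y,\mathcal O_Y)=0$, an ample line bundle lifts. By Grothendieck's existence theorem, we obtain a flat projective scheme $\mathcal C/O$ with special fibre $Y$. Each completed local ring at a closed point is, as an $O$-algebra, either one of those of $\mathcal X$ or $O[[x_1,x_2]]/(x_1x_2-\pi)$. Hence $\mathcal C$ is regular with normal crossings, and its generic fibre is smooth. The generic fibre is connected because $Y$ is. It has a rational point by Hensel's lemma, so it is geometrically connected.

The model is minimal, since the new nodes only lower self-intersection numbers and each piece $\P^1$ has at least three branches. Its family is $F$ by construction. The count now follows from Theorem \ref{thmC}.
\end{proof}

\subsection{Topological families}

\begin{definition}\label{deftop}
A degeneration of Riemann surfaces of genus $g$ over a disc has stable reduction after base change. This gives a stable curve $Y$ with a monodromy automorphism $\varphi$. The \textbf{topological family} of the degeneration is the pair $(Y,\varphi)$ up to orientation-preserving homeomorphism. It records the topological monodromy up to full Dehn twists along the vanishing cycles.
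\end{definition}

We use two classical facts. First, the reduction family is read off from $(Y,\varphi)$ as follows \cite{MM}. Vertices correspond to orbits of components of the normalisation of $Y$. For each such orbit, $m$ is the period of $\varphi$ and $g_T$ is the genus of the quotient. An element $l\in\cO\cup\cL$ records the length $\gcd(l,m)$ and the rotation number of an orbit of points. Those in $\cL$ are the orbits of branches of nodes, and those in $\cO$ are the other non-free orbits. An orbit of nodes gives a tail if some power of $\varphi$ swaps the two branches, and an edge otherwise.

Second, by Nielsen's theorem \cite{Ni}, an orbit of components with its marked orbits of points is determined, up to equivariant homeomorphism, by the vertex type and the number of components.

\begin{proof}[Proof of Theorem \ref{thmD}(2)]
A basic family has a component of multiplicity 1, so it occurs in a complex degeneration with connected fibres by Winters' theorem \cite{Wi}. Theorem \ref{thmC} then gives the lower bound.

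For the upper bound, fix a family $F$ and count the pairs $(Y,\varphi)$ above it. The number of components over a vertex divides $c$, so there are at most $c$ choices for it. An edge of weight $w$ is an equivariant bijection between two orbits of length $w$, for which there are $w$ choices. A tail involves no choice. For an edge of weight 2 between $\rt D_i$ and $\rt D_j$, the two choices give homeomorphic pairs: apply $\varphi$ to the component over $\rt D_i$ alone, which fixes all its other branches.

So the number of pairs is at most the mass of $F$, if we take $\delta=1$ and
$$
\omega(T)=1\ \text{ for basic }T,\qquad\omega(T)=c\prod_{l\in\cL}w(l)\ \text{ otherwise}.
$$
These masses are 1 when $m=1$. Since $c\mid b$, Lemma \ref{vertices} gives $\sum_lw(l)\le b+2c\le3b$, and so $\omega(T)\le16^b$. Thus \ref{admfam} applies, and $R_0$ is the same as when all masses are 1. By \ref{master}, the total mass in genus $g$ is $N(g)(1+O(1/g))$.
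\end{proof}

\section{The second term}\label{ssecond}

We finish by computing $c_1$ for the count of all families. Write $E=e^x$ and $e_j=e_j(x)$. From \ref{admfam} and \eqref{shift},
$$
\log B_0=\tfrac32(E-1)+\tfrac14(E-1)^2+8x+\tfrac72x^2+x^3+\tfrac16x^4 .
$$
We also need $R_1$ and $R_2$. When $kc=1$, the exponent $a$ is given by \eqref{aformula}. When $kc\ge2$, it equals $kb$, which is at least 2. So only $kc=1$, $q=0$ contributes to $R_1$, and
$$
R_1=\tfrac13E\,p_{1,3}+e_1^2\,p_{3,1}.
$$
For $q=2$ we need the types with $(m,g_T)=(1,2)$ and $(2,1)$, and the sixteen cores with $\chi(\Psi)=-2$ from \cite[Table C-2]{D}:
\begin{gather*}
2^{1,1,1,1,1,1},\ 3^{1,1,2,2},\ 4^{1,3,2,2},\ 5^{1,1,3},\ 5^{1,2,2},\ 5^{2,4,4},\ 5^{3,3,4},\ 6^{1,1,4},\ 6^{5,5,2},\ 6^{2,4,3,3},\\
8^{1,3,4},\ 8^{5,7,4},\ 10^{1,4,5},\ 10^{3,2,5},\ 10^{7,8,5},\ 10^{9,6,5}.
\end{gather*}
The terms with $kc=2$ and $a=2$ come from the types of size 1. Their contribution to the coefficient of $t$ in \eqref{potential} is
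$$
V(p_{w,j})=8p_{1,1}+h_3(p_{1,1},p_{1,2},p_{1,3})+p_{1,1}p_{2,1}+p_{3,1}.
$$
Altogether, $R_2$ is the sum of the following four rows:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|l|}
\hline
kc=1,\ q=0&E(\frac18p_{1,2}^2+\frac14p_{1,4})+\frac12e_2(p_{2,1}^2+p_{2,2})+\frac12p_{2,1}p_{1,2}+e_1^2p_{4,1}\\
kc=1,\ q=1&\frac12(E+e_2+2e_1+2)p_{1,2}+(e_4+2e_2+2e_1)p_{2,1}\\
kc=1,\ q=2&E+e_6+e_2^2+4e_1e_2+3e_2+3e_1^2+4e_1+1\\
kc=2&\frac12V(p_{w,2j})+V(p_{2w,j})\\ \hline
\end{array}
$$
By \eqref{shift}, the quotient $B_2/B_0$ is the average of $R_2+R_1^2/2$, with the means of $p_{1,2}$ and $p_{2,1}$ changed to $E$ and $e_2$. This gives
\begin{multline*}
B_2/B_0=\tfrac5{24}E^3+\tfrac23E^2+(\tfrac{33}4+e_1+e_2)E+\tfrac23e_2^3+3e_2^2\\
+(e_4+6e_1+15)e_2+\tfrac12e_1^4+4e_1^2+4e_1+e_6+3 .
\end{multline*}

\begin{example}[Genus 2]
We have $B_0=1+\frac{19}2x+\frac{397}8x^2+\ldots$ and $(1-u)^{-3/2}=1+\frac12x+\frac13x^2+\ldots$. So \eqref{exact} gives
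$$
N(2)=Z_1=I_1(B_0)+B_2(0)=\frac{1313}{24}+\frac{1183}{24}=104,
$$
in agreement with \cite{D}.
\end{example}

Finally, \ref{saddle}(3) gives
$$
\cD_1\phi=-\frac{\phi''(\tau)}{2\theta}+\frac{e^\tau\phi'(\tau)}{2\theta^2}+\Bigl(\frac{e^\tau}{8\theta^2}-\frac{5e^{2\tau}}{24\theta^3}\Bigr)\phi(\tau).
$$
Numerically, $\cD_1B_0/B_0(\tau)\approx-336.536$ and $B_2(\tau)/B_0(\tau)\approx257.916$. By \eqref{gammaone},
$$
c_1=A\Bigl(\frac{\cD_1B_0+B_2(\tau)}{B_0(\tau)}-104\Bigr)\approx-58.84 .
$$
This completes the proof of Theorem \ref{thmA}.

\begin{remark}
By Theorem \ref{thmC}, a typical family of large genus has about twenty Kodaira pieces, and each of them uses up one unit of genus. This explains why $c_1$ is so large, and why the limiting constant is not visible in the range $g\le6$ tabulated in \cite{D}.
\end{remark}

\end{document}
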